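\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathscr A}
\newcommand{\GG}{\mathscr G}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\SpO}{\mathbf{SpO}}
\newcommand{\WC}{\mathbf{WC}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm O}
\newcommand{\Id}{\mathrm{Id}}
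\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}

\title[Dual pairs in an orthosymplectic Lie supergroup]{Short proofs of the classification and the double commutant property for orthosymplectic dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merino and Salmasian classified the reductive dual pairs in real and complex orthosymplectic Lie superalgebras and supergroups. From this and Sergeev's invariant theory they deduced that the invariants of one member in the Weyl--Clifford algebra are generated by the Lie superalgebra of the other. We give short proofs of both results. The complex double commutant theorem is obtained from a single weight argument, which neither uses the classification nor quotes a fundamental theorem of invariant theory. The real statement needs a correction in two families, and we determine exactly when it holds.
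\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two subgroups of a symplectic group form a dual pair when each is the centralizer of the other. Howe classified the reductive dual pairs in terms of hermitian forms over division algebras (see \cite{H79,MVW}). The symplectic group of a complex symplectic space $E$ acts on the Weyl algebra $\mathscr W(E)$, and its Lie algebra is realized there by quadratic elements. The algebraic form of Howe duality rests on the following fact.

\begin{theo}[{\cite[Theorem 7]{H89}}]
If $(G,G')$ is a reductive dual pair in $\Sp(E)$, then the Lie algebra of $G'$ generates $\mathscr W(E)^G$.
\end{theo}

Merino and Salmasian \cite{MS} extended the classification and this theorem to orthosymplectic Lie supergroups. (For periplectic pairs, see also \cite{DKM}.) Their classification begins with a case analysis of isotypic components. It then builds two superhermitian forms separately, by the graded Skolem--Noether theorem, compares their parities, and rescales their tensor product.

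For the double commutant property they apply, to each family in their list, Sergeev's first fundamental theorem for the corresponding supergroup \cite{S1}. Most of the difficulty lies in those four theorems. Geometric proofs were later found by Lehrer and Zhang \cite{LZ} in the orthosymplectic case, and by Deligne, Lehrer and Zhang \cite{DLZ} in the orthosymplectic and periplectic cases. Both follow Atiyah, Bott and Patodi \cite[Appendix~1]{ABP}, who reduce the problem to the general linear group by letting the form vary. In \cite{DLZ} this is done with faithfully flat descent for superschemes and extension of functions across codimension two. Real forms are studied in \cite{SS}.

In this paper all of these steps are replaced by linear algebra in the associative superalgebra generated by one member of the pair. In particular, we prove the required fundamental theorem, for the four families at once.

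\section{Main results}

Let $\K=\R$ or $\CC$. Subspaces, modules and ideals are $\mathbb Z_2$-graded, associative subalgebras are unital, and formulas involving signs are written for homogeneous elements. Fix a finite dimensional graded $\K$-space $E$ with an even non-degenerate form $B$ such that $B(u,v)=-(-1)^{|u||v|}B(v,u)$. The adjoint of $a\in\End(E)$ is defined by
\[
B(au,v)=(-1)^{|a||u|}B(u,a^*v).
\]
It is a \emph{superinvolution}: an even linear map with $a^{**}=a$ and $(ab)^*=(-1)^{|a||b|}b^*a^*$. For a $*$-stable subalgebra $\A\subseteq\End(E)$ put
\[
\A^\pm=\{a\in\A: a^*=\pm a\},\qquad G(\A)=\{g\in\A_\ev: g^*g=1\},\qquad \mathbf G(\A)=(G(\A),\A^-).
\]
We regard Lie supergroups as Harish-Chandra pairs, and $\mathbf G(\A)$ is one. Thus $\spo(E)=\End(E)^-$ and $\SpO(E)=\mathbf G(\End(E))$. We write $\mathcal C(X)$ for the supercommutant of $X$ in $\End(E)$. The centralizer of $\mathfrak h$ in $\spo(E)$ is $\mathcal C(\mathfrak h)^-$, and that of $(H,\mathfrak h)$ in $\SpO(E)$ is $\mathbf G(\mathcal C(H\cup\mathfrak h))$.

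\begin{defn}
A \emph{dual pair} is a pair of mutual centralizers, either $(\g,\g')$ in $\spo(E)$ or $(\GG,\GG')=((G,\g),(G',\g'))$ in $\SpO(E)$. It is \emph{reductive} if $E$ is a semisimple module for each member. A subspace is \emph{stable} if both members preserve it, and the pair is \emph{irreducible} if $E$ is not an orthogonal sum of two nonzero stable subspaces. An irreducible pair has \emph{Type I} if $E$ is a minimal nonzero stable subspace, and \emph{Type II} if $E$ is the direct sum of two isotropic minimal nonzero stable subspaces.
\end{defn}

\begin{rema}
In \cite[Section 7]{MS} the Lie superalgebra of the centralizer of $(H,\mathfrak h)$ is taken to be $\mathcal C(\mathfrak h)^-$. In a dual pair in that sense, $G$ commutes with $\g'$ and $G'$ with $\g$, so it is also a dual pair in ours. Moreover, semisimplicity under $\g$ implies semisimplicity under $\GG$, by averaging projections over the finite component group of $G$. Our definition therefore includes all the pairs of \cite{MS}.
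\end{rema}

Let $\D$ be a division superalgebra over $\K$ (these are listed in Theorem \ref{wall}), and let $\delta(d)=(-1)^{|d|}d$. For a left $\D$-module $U$, the algebra $\End_\D(U)$ consists of the maps that supercommute with $\D$. For a right module $W$, the algebra $\End_\D(W)$ consists of the maps with $y(wd)=y(w)d$. The associated Lie superalgebras are $\gl_\D(U)$ and $\gl_\D(W)$.

\begin{defn}\label{herm}
Let $\iota$ be a superinvolution of $\D$ and $\epsilon=\pm1$. Let $\gamma$ be a homogeneous $\K$-bilinear $\D$-valued form on a $\D$-module, and assume that $\gamma$ is even if $\D_\od\neq0$. It is \emph{$(\iota,\epsilon)$-superhermitian} if $\gamma(v,u)=\epsilon(-1)^{|u||v|}\iota(\gamma(u,v))$ and
\begin{align*}
\gamma(du,v)&=d\gamma(u,v),& \gamma(u,dv)&=(-1)^{|d||v|}\gamma(u,v)\iota(d)&&\text{(left modules)},\\
\gamma(u,vd)&=\gamma(u,v)d,& \gamma(ud,v)&=(-1)^{|d||u|}\iota(d)\gamma(u,v)&&\text{(right modules)}.
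\end{align*}
In each line the second identity follows from the first and the symmetry. For a form $\gamma$ on $U$, we let $\g(U,\gamma)$ consist of the $X\in\gl_\D(U)$ with $\gamma(Xu,v)+(-1)^{|X||u|}\gamma(u,Xv)=0$.
\end{defn}

If $\K=\R$, then $\RE(d)$ denotes the real part of the even component of $d\in\D$. If $\K=\D=\CC$, then $\RE$ denotes the identity.

Every reductive dual pair is a direct sum of irreducible ones, each of Type I or Type II (Proposition \ref{types}). The next two statements contain \cite[Theorems 2.3 and 2.4, Proposition 7.6]{MS}.

\begin{theo}[Type I]\label{thmI}
For an irreducible reductive dual pair of Type I there are a division superalgebra $\D$ with a superinvolution $\iota$, a left $\D$-module $U$ with an $(\iota,-1)$-superhermitian form $\gamma$, and a right $\D$-module $W$ with an $(\iota\circ\delta,1)$-superhermitian form $\gamma'$, with the following properties. The forms are non-degenerate and have the same parity, $E\cong W\otimes_\D U$,
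\begin{equation}\label{product}
B(w_1\otimes u_1,w_2\otimes u_2)=(-1)^{|w_2|(|u_1|+|w_1|)}\RE\big(\gamma'(w_2,w_1)\gamma(u_1,u_2)\big),
\end{equation}
and $(\g,\g')=(\g(U,\gamma),\g(W,\gamma'))$. For a pair of supergroups, $G$ and $G'$ are the groups of all even $\D$-linear isometries of $\gamma$ and $\gamma'$. The data belong to a row of Table \ref{tabI}.
\end{theo}

\begin{theo}[Type II]\label{thmII}
For an irreducible reductive dual pair of Type II there are a division superalgebra $\D$, a left $\D$-module $U$ and a right $\D$-module $W$ such that $E$ is the sum of $W\otimes_\D U$ and its dual, with the canonical form, and $(\g,\g')=(\gl_\D(U),\gl_\D(W))$. For a pair of supergroups, $G$ and $G'$ are the groups of all even $\D$-linear automorphisms of $U$ and $W$. Up to the order of the two members, the data belong to a row of Table \ref{tabII}.
\end{theo}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
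\hline
&$\D$&$\iota$&$|\gamma|$&$U$&$W$&$\g$&$\g'$\\ \hline
1&$\R$&triv&$\ev$&$\R^{2a|b+c}$&$\R^{p+q|2r}$&$\spo(2a|b,c)$&$\osp(p,q|2r)$\\
2&$\R$&triv&$\od$&$\R^{a|a}$&$\R^{p|p}$&$\mathfrak p(a,\R)$&$\mathfrak p(p,\R)$\\
3&$\CC$&triv&$\ev$&$\CC^{2a|b}$&$\CC^{p|2q}$&$\spo(2a|b,\CC)$&$\osp(p|2q,\CC)$\\
4&$\CC$&triv&$\od$&$\CC^{a|a}$&$\CC^{p|p}$&$\mathfrak p(a,\CC)$&$\mathfrak p(p,\CC)$\\
5&$\CC$&conj&$\ev$&$\CC^{a+b|c+d}$&$\CC^{p+q|r+s}$&$\mathfrak u(a,b|c,d)$&$\mathfrak u(p,q|r,s)$\\
6&$\CC$&conj&$\od$&$\CC^{a|a}$&$\CC^{p|p}$&$\bar{\mathfrak p}(a)$&$\bar{\mathfrak p}(p)$\\
7&$\HH$&conj&$\ev$&$\HH^{a|b+c}$&$\HH^{p+q|r}$&$\osp^*(a|b,c)$&$\spo^*(p,q|r)$\\
8&$\HH$&conj&$\od$&$\HH^{a|a}$&$\HH^{p|p}$&$\mathfrak p^*(a)$&$\mathfrak p^*(p)$\\
9&$\Cl_1(\CC)$&$\iota_1$&$\ev$&$\D^{a+b}$&$\D^{p+q}$&$\mathfrak q(a,b)$&$\mathfrak q(p,q)$\\ \hline
\end{tabular}
\medskip
\caption{Type I. For $\K=\CC$ only rows 3 and 4 occur.}\label{tabI}
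\end{table}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
$\D$&$U$&$W$&$\g$&$\g'$\\ \hline
$\R,\ \CC,\ \HH$&$\D^{a|b}$&$\D^{p|q}$&$\gl(a|b,\D)$&$\gl(p|q,\D)$\\
$\Cl_1(\R),\ \Cl_1(\CC),\ \Cl_3(\R)$&$\D^a$&$\D^p$&$\mathfrak q(a,\D_\ev)$&$\mathfrak q(p,\D_\ev)$\\
$\Cl_6(\R)$&$\D^a$&$\D^p$&$\bar{\mathfrak q}(a)$&$\bar{\mathfrak q}(p)$\\ \hline
\end{tabular}
\medskip
\caption{Type II. For $\K=\CC$ only $\D=\CC$ and $\D=\Cl_1(\CC)$ occur.}\label{tabII}
\end{table}

The last two columns give the names used in \cite{MS} for the Lie superalgebras attached to these data. The superinvolution $\iota_1$ of $\Cl_1(\CC)=\CC\oplus\CC\varepsilon$ sends $x+y\varepsilon$ to $\bar x+i\bar y\varepsilon$. As in \cite{MS}, the assertion is that every pair occurs in the tables. Some entries of small rank are not reductive dual pairs; for instance, $\mathfrak p(1,\CC)$ does not act semisimply.

\medskip

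For $\K=\CC$, the Weyl--Clifford algebra $\WC(E)$ is the quotient of the tensor algebra of $E$ by the relations $uv-(-1)^{|u||v|}vu=B(u,v)$. It carries an action of $\SpO(E)$, and its supersymmetric quadratic elements form a copy of $\spo(E)$. The following is \cite[Theorem 2.6]{MS}. We need neither irreducibility nor any condition on $\dim E_\od$.

\begin{theo}[Double Commutant Theorem]\label{dct}
Let $\K=\CC$. For every reductive dual pair $(\GG,\GG')$ in $\SpO(E)$, the Lie superalgebra $\g'$ generates $\WC(E)^{\GG}$.
\end{theo}

\begin{theo}\label{real}
Let $\K=\R$ and let $(\GG,\GG')$ be a reductive dual pair in $\SpO(E)$. Let $\A$ be the algebra generated by $G$ and $\g$, and put $\GG^\CC=\mathbf G(\A^\CC)$.
\begin{enumerate}
\item The Lie superalgebra $\g'$ generates $\WC(E^\CC)^{\GG^\CC}$.
\item Suppose that the pair is irreducible. Then $\g'$ generates $\WC(E^\CC)^{\GG}$ if and only if the pair is not one of the following pairs from Table \ref{tabI}:
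\begin{itemize}
\item row 3 with $b\geq1$, where $2q\geq b$ or $p>2a$;
\item row 7 with $a\geq1$, where $p+q\geq a$ or $r>b+c$.
\end{itemize}
\end{enumerate}
\end{theo}

\begin{rema}
In \cite[Theorem 2.7]{MS} the conclusion of (2) is stated with no exceptions. Here is a counterexample. View $E=\CC^4\otimes\CC^3$ as a real symplectic space, and take $(G,G')=(\OO(3,\CC),\Sp(4,\CC))$. Let $\Delta\in S^3(E)$ be a $3\times3$ minor. Then $\Delta\otimes\bar\Delta\in S(E)\otimes S(\bar E)=S(E^\CC)$ is $G$-invariant, because $|\det g|^2=1$. Its symmetrization in $\WC(E^\CC)$ changes sign under the automorphism $(-1,1)$ of $E\oplus\bar E$, whereas $\g'$ is fixed. So this invariant is not generated by $\g'$. Part (2) proves the statement of \cite{MS} in every case where it is true, and part (1) repairs it in the others.
\end{rema}

Let us describe the proofs and their origins. The use of algebras with involution and of multiplicity spaces in the classification is classical \cite{H79,MVW}, and the factorization $W\otimes_\D U$ is also the starting point of \cite{MS}. As in hermitian Morita theory, we choose just one form, on $U$, and let \eqref{product} define the other. Nothing then has to be compared or rescaled.

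For Theorem \ref{dct} we keep from \cite{ABP,LZ,DLZ} the idea of reducing to a general linear group, and we end with Schur's double commutant argument. The new step is the reduction itself. To an invariant tensor $t$ of degree $N$ we attach a linear map $\phi$, which can be thought of as the Taylor series at $s=1$ of the function $s\mapsto(\sqrt s)^{\otimes N}t$ underlying those papers. A short induction on weights (Lemma \ref{weights}) shows that the series terminates. This takes the place of the algebraic supergeometry.

We quote Wedderburn theory and the Poincar\'e--Birkhoff--Witt (PBW) theorem. To fill in the tables we also quote Wall's list and the normal forms of hermitian forms. Further results are quoted only in Lemma \ref{pseudo}, which serves to delimit the exceptions in Theorem \ref{real}(2).

Sections \ref{gen} and \ref{class} contain the classification. Section \ref{inv}, which is independent of them, describes the tensor invariants. Section \ref{secdct} proves Theorems \ref{dct} and \ref{real}. The appendix collects the standard facts on semisimple superalgebras.

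\section{Generalities on dual pairs}\label{gen}

We treat Lie superalgebras and Lie supergroups together. Fix a reductive dual pair. Let $\A\subseteq\End(E)$ be the algebra generated by its first member, and put $\A'=\mathcal C(\A)$.

\begin{lemme}\label{assoc}
The algebras $\A$ and $\A'$ are semisimple and $*$-stable. The pair is $(\A^-,(\A')^-)$, respectively $(\mathbf G(\A),\mathbf G(\A'))$.
\end{lemme}

\begin{proof}
Semisimplicity follows from Theorem \ref{wed}. The generators of $\A$ satisfy $X^*=-X$ or $g^*=g^{-1}$, so $\A$ is $*$-stable, and hence so is $\A'$. The description of the second member is the definition of a centralizer. The first member lies in $\A^-$, respectively $\mathbf G(\A)$. The latter centralizes the second member, so the inclusion is an equality.
\end{proof}

\begin{prop}\label{types}
A reductive dual pair is a direct sum of irreducible reductive dual pairs. Each of these has Type I or Type II.
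\end{prop}

\begin{proof}
Let $E=E_1\oplus E_2$ be a stable orthogonal decomposition. Take an element of $\spo(E_1)$, or an even isometry of $E_1$, that centralizes the restriction of one member. Extended by $0$, respectively by the identity, it centralizes that member on all of $E$. The same holds for $E_2$. Hence the restrictions are reductive dual pairs whose direct sum is the given pair. The first assertion follows by induction.

Now let the pair be irreducible, and let $F$ be a minimal nonzero stable subspace. Since $F^\perp$ is stable, $F$ is non-degenerate or isotropic. In the first case $F=E$, and the pair has Type I.

In the second case choose an even projection $e_0\in\A'$ onto $F$. Isotropy means that $e_0^*e_0=0$. Therefore $e=e_0-\frac12e_0e_0^*$ is again a projection onto $F$, and $e^*e=ee^*=0$. Put $h=e-e^*\in\g'$, so that $e=\frac12(h+h^2)$. Choose a complement $F_1$ of $F$ preserved by the second member. It is preserved by $h$, hence by $e$, so $eF_1\subseteq F\cap F_1=0$. Thus $F_1=\ker e$. It follows that $e$ commutes with both members, and then so does $e^*$. By irreducibility, the self-adjoint idempotent $e+e^*$ equals $1$. So $E=F\oplus e^*E$, where $e^*E$ is stable, isotropic and dual to $F$. The pair has Type II.
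\end{proof}

The $\A$-isotypic components of a stable subspace are stable. A minimal nonzero stable subspace $F$ is therefore isotypic, and Theorem \ref{wed} gives
\begin{equation}\label{factor}
F=W\otimes_\D U,\qquad \D=\End_\A(U),\qquad W=\Hom_\A(U,F),
\end{equation}
where $U$ is a simple $\A$-module. We are free to replace $U$ by its parity shift $\Pi U$.

\section{Classification of irreducible reductive dual pairs}\label{class}

\begin{proof}[Proof of Theorem \ref{thmII}]
The form $B$ identifies $E$ with the sum of a minimal stable subspace $F$ and its dual. Restriction to $F$ identifies the elements of $\spo(E)$ that preserve both summands with $\gl(F)$. It identifies the even isometries that preserve both summands with the even automorphisms of $F$. By \eqref{factor} we have $\g\subseteq\gl_\D(U)$ and $\g'\subseteq\gl_\D(W)$, and likewise for the groups. The two larger objects centralize each other, so all these inclusions are equalities.

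Interchanging the members replaces $\D$ by its super-opposite. Table \ref{tabII} now follows from Theorem \ref{wall}.
\end{proof}

In the rest of this section the pair has Type I. Then $E=W\otimes_\D U$, $\A=\End_\D(U)$ and $\A'=\End_\D(W)$. We write $wu$ for $w\otimes u$, so that $a(wu)=(-1)^{|a||w|}w(au)$ for $a\in\A$.

Call a homogeneous bilinear form $\kappa\colon U\times U\to\K$ \emph{invariant} if
\[
\kappa(au,v)=(-1)^{|a||u|}\kappa(u,a^*v)\qquad(a\in\A).
\]
Its transpose $\kappa^t(u,v)=(-1)^{|u||v|}\kappa(v,u)$ is then invariant too. The forms
\[
\kappa_{w_1,w_2}(u_1,u_2)=(-1)^{|w_2|(|u_1|+|w_1|)}B(w_1u_1,w_2u_2)\qquad(w_1,w_2\in W)
\]
are invariant and not all zero. The symmetry of $B$ and the definition of $*$ give
\begin{equation}\label{kappa}
\kappa_{w_2,w_1}=-(-1)^{|w_1||w_2|}\kappa_{w_1,w_2}^t,\qquad
\kappa_{w_1,yw_2}=(-1)^{|y||w_2|}\kappa_{y^*w_1,w_2}\quad(y\in\A').
\end{equation}

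A nonzero invariant form $\beta$ is non-degenerate, because $U$ is simple. So every bilinear form on $U$ is $\beta_d(u,v)=\beta(du,v)$ for a unique $d\in\End(U)$. Since $(-1)^{|a||u|}\beta(du,a^*v)=(-1)^{|a||d|}\beta(adu,v)$, we see that
\begin{equation}\label{schur}
\beta_d\text{ is invariant}\iff d\in\D.
\end{equation}
Suppose that $\beta^t=\epsilon\beta$ with $\epsilon=\pm1$. The adjoint with respect to $\beta$ is then a superinvolution of $\End(U)$. It preserves $\A$, so it restricts to a superinvolution $\sigma$ of $\D$. Thus
\begin{equation}\label{sigma}
\beta(du,v)=(-1)^{|d||u|}\beta(u,\sigma(d)v),\qquad (\beta_d)^t=\epsilon\beta_{\sigma(d)}.
\end{equation}
We put $\iota=\sigma\circ\delta$.

\begin{lemme}\label{normal}
One can choose $U$ and $\beta$ so that $\beta^t=-\beta$ and $(\D,\iota,|\beta|)$ is one of the triples in Table \ref{tabI}.
\end{lemme}

\begin{proof}
Take a nonzero invariant form $\beta$. If $\D_\od\neq0$, we may take it even, by \eqref{schur}. Replacing it by a nonzero one of $\beta\pm\beta^t$, we get $\beta^t=\epsilon\beta$.

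Suppose that $\D=\HH$ and $\sigma$ is not the conjugation. Then $\sigma(d)=j\bar dj^{-1}$ for a pure quaternion $j$. We replace $\beta$ by $\beta_j$, whose sign is $-\epsilon$ and whose involution is $d\mapsto j^{-1}\sigma(d)j=\bar d$.

If now $\epsilon=1$, we pass to $\Pi U$, with the action $a(\Pi u)=(-1)^{|a|}\Pi(au)$ and the invariant form $(\Pi u,\Pi v)\mapsto(-1)^{|u|}\beta(u,v)$. This reverses $\epsilon$. It changes neither $|\beta|$ nor the restriction of $\sigma$ to $\D_\ev$. If $\D_\od=0$ we are done.

If $\D_\od\neq0$, then $\sigma$ identifies $\D$ with its super-opposite, so $\D=\Cl_1(\CC)$ by Theorem \ref{wall}. From $\iota(\varepsilon)^2=-\iota(\varepsilon^2)=-1$ we get $\iota(\varepsilon)=\pm i\varepsilon$. Then $\iota^2=1$ forces $\iota(i)=-i$, so $\K=\R$. After renaming $-i$ as $i$ if necessary, $\iota=\iota_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
Choose $\beta$ as in Lemma \ref{normal}. The pairing $\RE(xy)$ on $\D$ is even, symmetric and non-degenerate, and $\RE\circ\,\sigma=\RE$. Using this and \eqref{schur}, define $\D$-valued forms $\gamma$ and $\gamma'$ by
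\[
\RE\big(d\,\gamma(u,v)\big)=\beta(du,v)\quad(d\in\D),\qquad\qquad \beta_{\gamma'(w_2,w_1)}=\kappa_{w_1,w_2}.
\]
Both have parity $|\beta|$. Formula \eqref{product} holds by construction, and it shows that both are non-degenerate. The definitions also give $\gamma(du,v)=d\gamma(u,v)$ and $\gamma'(w_2,w_1d)=\gamma'(w_2,w_1)d$.

By \eqref{kappa} and \eqref{sigma} we have $\gamma'(w_1,w_2)=(-1)^{|w_1||w_2|}\sigma(\gamma'(w_2,w_1))$. So $\gamma'$ is $(\iota\circ\delta,1)$-superhermitian. For $d,x\in\D$ we have $\RE(\sigma(d)x)=(-1)^{|d||x|}\RE(\sigma(x)d)=\RE(d\,\iota(x))$, all terms being zero unless $|d|=|x|$. Hence
\[
\RE\big(d\,\gamma(v,u)\big)=-(-1)^{|u||v|}\beta(\sigma(d)u,v)=-(-1)^{|u||v|}\RE\big(d\,\iota(\gamma(u,v))\big),
\]
and $\gamma$ is $(\iota,-1)$-superhermitian.

The invariance of the forms $\beta_d$ and the second identity in \eqref{kappa} say that
\[
\gamma(au,v)=(-1)^{|a||u|}\gamma(u,a^*v),\qquad \gamma'(yw_2,w_1)=(-1)^{|y||w_2|}\gamma'(w_2,y^*w_1)
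\]
for $a\in\A$ and $y\in\A'$. Thus $*$ is the $\gamma$-adjoint on $\End_\D(U)$ and the $\gamma'$-adjoint on $\End_\D(W)$. Lemma \ref{assoc} now identifies both members.

It remains to list the forms. An odd form is a perfect pairing between the even and odd parts, so it is determined by its rank. An even form over $\R$, $\CC$ or $\HH$ consists of an $\iota$-hermitian form on one part and an $\iota$-skew-hermitian form on the other. An even form over $\Cl_1(\CC)$ is determined by its restriction to the even part, which is a complex hermitian or skew-hermitian form. The usual classification of these forms by rank and signature gives the parameters in Table \ref{tabI}.
\end{proof}

\section{Tensor invariants}\label{inv}

In this section $\K=\CC$, and $\A\subseteq\End(E)$ is any semisimple $*$-stable subalgebra. Let $\A'=\mathcal C(\A)$, and let $\mathfrak a$ be $\A$ regarded as a Lie superalgebra. We write $\rho$ for the action of $\mathfrak a$ by derivations on tensor and supersymmetric algebras, and for its extension to $\mathscr U(\mathfrak a)$.

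Identify $u\otimes v\in E\otimes E$ with the operator $z\mapsto uB(v,z)$, and write $\widehat x$ for the tensor corresponding to $x\in\End(E)$. Then
\begin{equation}\label{hat}
(a\otimes1)\widehat x=\widehat{ax},\qquad(1\otimes a)\widehat x=(-1)^{|a||x|}\widehat{xa^*}\qquad(a\in\End(E)).
\end{equation}
In particular, $\widehat y$ is $\mathbf G(\A)$-invariant for every $y\in\A'$.

Fix $N\geq0$ and a $\mathbf G(\A)$-invariant tensor $t\in V=E^{\otimes N}$. The symmetric group $\mathfrak S_N$ acts on $V$ with the usual signs.

\begin{theo}\label{fft}
If $N$ is odd, then $t=0$. If $N=2k$, then $t$ lies in the span $L$ of the tensors
\[
s(\widehat y_1\otimes\dots\otimes\widehat y_k)\qquad(s\in\mathfrak S_N,\ y_1,\dots,y_k\in\A').
\]
\end{theo}

We need three lemmas. Write $\Id=P_1+\dots+P_r$, where the $P_i$ are nonzero, pairwise orthogonal, even self-adjoint idempotents of $\A$, and $r$ is as large as possible.

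\begin{lemme}\label{corner}
Let $P$ be one of the $P_i$. Then $P\A^+P$ is spanned by $P$ and at most one odd element $\theta$.
\end{lemme}

\begin{proof}
Let $\mathscr B=P\A P$ and $\tau(c)=\tr(c)/\tr(P)$, where $\tr$ is the ordinary trace on $E$. Then $\tau(c^*)=\tau(c)$. The symmetric form $\tau(xy)$ is non-degenerate on $\A$ by Lemma \ref{trace}. It is non-degenerate on $\mathscr B$ because $\tau(xy)=\tau(xPyP)$ for $x\in\mathscr B$.

Let $x\in\mathscr B$ be even and self-adjoint. Its spectral projections on $PE$ are polynomials in $x$ and $P$, hence self-adjoint. By the maximality of $r$, it has only one eigenvalue on $PE$. So $\tau(x^2)=\tau(x)^2$. Polarizing this identity, we get $\tau(xc)=\frac12\tau(x(c+c^*))=\tau(x)\tau(c)$ for all $c\in\mathscr B_\ev$. Therefore $x=\tau(x)P$. In other words,
\begin{equation}\label{even}
c+c^*=2\tau(c)P\qquad(c\in\mathscr B_\ev).
\end{equation}

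Now let $x,y,z\in\mathscr B$ be odd, with $x$ and $y$ self-adjoint. By \eqref{even}, the traceless element $xy-yx$ is a multiple of $P$, so $xy=yx$. Again by \eqref{even}, $xz-z^*x=zx-xz^*=2\tau(xz)P$. Hence
\[
4\tau(xz)\,y=(xz-z^*x)y+y(zx-xz^*)=xzy+yzx-z^*xy-xyz^*.
\]
The right side is symmetric in $x$ and $y$, so $\tau(xz)y=\tau(yz)x$. If $x\neq0$, we can choose $z$ with $\tau(xz)\neq0$, and we get $y\in\CC x$.
\end{proof}

Put $J=\{\widehat x:x\in\A^+\}$ and $\omega=\widehat{\Id}\in J$. By \eqref{hat}, for $x\in\A^+$ the tensor $\rho(a)\widehat x$ corresponds to $ax+(ax)^*$. So $J$ is an $\mathfrak a$-submodule of $E\otimes E$, and $\rho(a)\omega=\widehat{a+a^*}$. Let $S(J)$ be the free supercommutative algebra on $J$.

\begin{lemme}
There is a linear map $\phi\colon S(J)\to V$ such that $\phi(1)=t$ and
\begin{equation}\label{rec}
\phi\big((\widehat{a+a^*})\,f\big)=\rho(a)\phi(f)-\phi(\rho(a)f)\qquad(a\in\A,\ f\in S(J)).
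\end{equation}
\end{lemme}

\begin{proof}
The formula $a\star f=\rho(a)f+(\rho(a)\omega)f$ defines a representation of $\mathfrak a$ on $S(J)$, namely $\rho$ conjugated by the formal series $\exp\omega$. We have $\mathfrak a=\A^+\oplus\A^-$ and $\A^-\star1=0$. By PBW, the quotient $\mathscr U(\mathfrak a)/\mathscr U(\mathfrak a)\A^-$ is spanned by the ordered monomials $x_1\cdots x_j$ in a homogeneous basis of $\A^+$, with no odd factor repeated. The elements
\[
(x_1\cdots x_j)\star1=2^j\,\widehat x_1\cdots\widehat x_j+\text{terms of lower degree}
\]
form a basis of $S(J)$. Hence $u\mapsto u\star1$ induces a bijection from this quotient to $S(J)$. Since $\A^-$ kills $t$, we may define $\phi(u\star1)=\rho(u)t$. Then $\phi(a\star f)=\rho(a)\phi(f)$, which is \eqref{rec}.
\end{proof}

Fix $P\in\{P_1,\dots,P_r\}$ and put $Q=\Id-P$. The operator $\rho(P)$ is diagonalizable on $V$ and on $S(J)$, with non-negative integer eigenvalues, which we call \emph{weights}. Let $V_m$ be the subspace of weight $m$, and put
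\[
V_{[m]}=V_m\oplus V_{m+2}\oplus V_{m+4}\oplus\cdots.
\]

\begin{lemme}\label{weights}
If $f\in S(J)$ has weight $m$, then $\phi(f)\in V_{[m]}$.
\end{lemme}

\begin{proof}
For $x\in\A^+$, the tensor $\widehat x$ has weight $0$ if $x=QxQ$, weight $1$ if $x=PxQ+QxP$, and weight $2$ if $x=PxP$. Choose a homogeneous basis of $J$ consisting of weight vectors. By Lemma \ref{corner}, we may take those of weight $2$ to be $\widehat P$ and possibly $\widehat\theta$. We may assume that $f$ is a monomial in this basis, and we use induction on its degree. Since $\widehat\theta^{\,2}=0$, there are four cases.

\smallskip
\textbf{Case I:} $f=1$. The element $\Id-2P$ of $G(\A)$ fixes $t$ and acts on $V_j$ by $(-1)^j$. So $t\in V_{[0]}$.

\smallskip
\textbf{Case II:} $f=\widehat\theta$. By \eqref{rec}, $2\phi(f)=\rho(\theta)t$. The operator $\rho(\theta)$ preserves weights and kills $V_0=(QE)^{\otimes N}$. So $\phi(f)\in V_{[2]}$.

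\smallskip
\textbf{Case III:} $f=\widehat Pg$. Then $g$ has weight $m-2$, and \eqref{rec} gives
\[
2\phi(f)=\big(\rho(P)-(m-2)\big)\phi(g).
\]
By induction $\phi(g)\in V_{[m-2]}$, and the operator kills the component in $V_{m-2}$.

\smallskip
\textbf{Case IV:} $f=\widehat xg$, where $\widehat x$ has weight $i\in\{0,1\}$. Put $a=x/2$ if $i=0$, and $a=PxQ$ if $i=1$. Then $x=a+a^*$ and $[P,a]=ia$, so $\rho(a)$ raises weights by $i$. Both $g$ and $\rho(a)g$ have smaller degree than $f$. By induction, both terms of $\phi(f)=\rho(a)\phi(g)-\phi(\rho(a)g)$ lie in $V_{[m]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fft}]
The operators $\rho(P_1),\dots,\rho(P_r)$ commute. Their sum is $2j$ on $S^j(J)$ and $N$ on $V$. Apply Lemma \ref{weights} to a joint eigenvector, for each $P_i$, and add up the weights. We find that
\[
\phi(S^j(J))=0\quad\text{unless}\quad N-2j\in\{0,2,4,\dots\}.
\]
For odd $N$ this gives $t=\phi(1)=0$.

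Let $N=2k$. Then $\phi$ vanishes on $S^{k+1}(J)$, so by \eqref{rec} its restriction to $S^k(J)$ commutes with $\rho$. Taking $a=\Id$ in \eqref{rec} gives $\phi(\omega^{j+1})=(k-j)\phi(\omega^j)$, and so $\phi(\omega^k)=k!\,t$. The composite $J^{\otimes k}\to S^k(J)\to V$ thus commutes with $\rho$ and sends $\omega^{\otimes k}$ to $k!\,t$. Consequently
\begin{equation}\label{ann}
\rho(u)\,\omega^{\otimes k}=0\ \Longrightarrow\ \rho(u)\,t=0\qquad(u\in\mathscr U(\mathfrak a)).
\end{equation}

The space $L$ contains $\omega^{\otimes k}$. It is preserved by $\mathfrak S_N$ and, by \eqref{hat}, by the algebra $(\A')^{\otimes N}$. This algebra is semisimple by Lemma \ref{trace}, so there is an even projection $\pi$ of $V$ onto $L$ that commutes with it. After averaging, $\pi$ also commutes with $\mathfrak S_N$. Using $\mathcal C(\A')=\A$ in each tensor factor, we get $1-\pi\in(\A^{\otimes N})^{\mathfrak S_N}$.

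Finally, $(\A^{\otimes N})^{\mathfrak S_N}\subseteq\rho(\mathscr U(\mathfrak a))$. Indeed, let $a^{(i)}$ denote $a$ acting in the $i$th factor, and let $\langle a_1,\dots,a_n\rangle$ be the sum of $a_1^{(i_1)}\cdots a_n^{(i_n)}$ over pairwise distinct indices. It differs from $\rho(a_1)\langle a_2,\dots,a_n\rangle$ by a signed sum of such expressions of length $n-1$. By induction it lies in $\rho(\mathscr U(\mathfrak a))$, and the expressions of length $N$ span $(\A^{\otimes N})^{\mathfrak S_N}$.

Since $1-\pi$ kills $\omega^{\otimes k}$, it kills $t$ by \eqref{ann}. Hence $t\in L$.
\end{proof}

\section{Double Commutant Theorem}\label{secdct}

Let $\K=\CC$, and let $\mu$ be the quotient map from the tensor algebra to $\WC(E)$. The graded algebra associated with the degree filtration is $S(E)$, and symmetrization is an isomorphism $S(E)\cong\WC(E)$ of $\SpO(E)$-modules. The signed flip of $E\otimes E$ sends $\widehat x$ to $-\widehat{x^*}$. So the defining relations show that $\mu(\widehat x)$ is a scalar if $x^*=x$. The standard embedding of $\spo(E)$ in $\WC(E)$ is $X\mapsto\frac12\mu(\widehat X)$; it satisfies $[\frac12\mu(\widehat X),v]=Xv$ for $v\in E$.

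\begin{prop}\label{general}
For every semisimple $*$-stable subalgebra $\A\subseteq\End(E)$, the algebra $\WC(E)^{\mathbf G(\A)}$ is generated by $(\A')^-$.
\end{prop}

\begin{proof}
Let $R$ be the algebra generated by $(\A')^-$. It consists of invariants, and it contains $\mu(\widehat y)$ for every $y\in\A'$. Let $z$ be an invariant of degree $N$. Its symbol in $S^N(E)$ lifts, by symmetrization, to an invariant tensor. Permuting the factors of a tensor does not change its image in $S^N(E)$. So by Theorem \ref{fft}, $N=2k$ and $z$ has the same symbol as a linear combination $z'\in R$ of products $\mu(\widehat y_1)\cdots\mu(\widehat y_k)$. The invariant $z-z'$ has lower degree, and by induction it lies in $R$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{dct} and \ref{real}(1)]
By Lemma \ref{assoc}, $\GG=\mathbf G(\A)$ and $\g'=(\A')^-$. If $\K=\CC$, apply Proposition \ref{general} to $\A$. If $\K=\R$, apply it to $\A^\CC$, which is semisimple by Lemma \ref{trace} and has supercommutant $(\A')^\CC$.
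\end{proof}

It remains to compare the invariants of a real supergroup $\GG$ with those of $\GG^\CC$. The next lemma is needed only for rows 3 and 7. For $m\geq1$, a \emph{pseudo-invariant} of $\mathbf{OSp}(m|2n)$ is a nonzero $\osp(m|2n)$-invariant vector on which $\OO(m,\CC)$ acts by the determinant.

\begin{lemme}\label{pseudo}
Let $U=\CC^{m|2n}$ with $m\geq1$, and let $W=\CC^{k|l}$ carry the trivial action. Then $S(W\otimes U)$ contains a pseudo-invariant if and only if $k\geq m$ or $l>2n$.
\end{lemme}

\begin{proof}
We quote two facts. First, $S(W\otimes U)=\bigoplus_\lambda W^\lambda\otimes U^\lambda$, where $\lambda$ runs over partitions. The Schur module $(\CC^{k|l})^\lambda$ is nonzero exactly when $\lambda_{k+1}\leq l$, and it is then a simple $\gl(k|l)$-module (\cite{BR}, \cite[Theorems 1.1 and 1.3]{S2}). Second, $S(\CC^m\otimes U)$ contains a pseudo-invariant of degree $m(2n+1)$, Sergeev's Pfaffian (\cite[\S1.3]{S1}, \cite[\S5]{DLZ}).

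Suppose that $U^\lambda$ contains a pseudo-invariant $t$, which we may take homogeneous. Let $P$ be the orthogonal projection of $U$ onto a non-isotropic even line, and put $Q=1-P$ and $\mathfrak b=\{a\in\gl(U):QaP=0\}$. Then $\gl(U)=\mathfrak b+\osp(U)$, so $U^\lambda=\mathscr U(\mathfrak b)t$ by PBW. The reflection $1-2P$ negates $t$, so all $P$-weights of $t$ are odd, hence positive. Since $\mathfrak b$ does not lower weights, the weight zero space $(QU)^\lambda$ vanishes. This means that $\lambda_m>2n$. If also $W^\lambda\neq0$ and $k<m$, then $l\geq\lambda_{k+1}\geq\lambda_m>2n$.

Conversely, the Pfaffian gives a pseudo-invariant in some $U^\lambda$ with $|\lambda|=m(2n+1)$. Since $\lambda_m>2n$, this $\lambda$ has $m$ rows of length $2n+1$. Then $W^\lambda\neq0$ if $k\geq m$ or $l>2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}(2)]
By (1), we must decide whether $\GG$ and $\GG^\CC$ have the same invariants in $S(E^\CC)$. Put $G^\CC=G(\A^\CC)$. A $\GG$-invariant is killed by $\g^\CC$, so it is fixed by every connected component of $G^\CC$ that meets $G$.

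Suppose that $\A^\CC_\ev$ has a central idempotent $e$ with $e^*=1-e$. Then $G^\CC$ is isomorphic to the unit group of the complex algebra $e\A^\CC_\ev$, so it is connected. Such an $e$ exists in the following cases. In Type II, take the projection onto one isotropic summand. If $\gamma$ is odd, take the projection of $U$ onto $U_\ev$. In rows 5 and 9, take a primitive idempotent of the central subalgebra $\CC\otimes_\R\CC$. This leaves rows 1, 3 and 7.

\smallskip
\textbf{Row 1.} The group $G=\Sp(2a,\R)\times\OO(b,c)$ meets every component of $G^\CC=\Sp(2a,\CC)\times\OO(b+c,\CC)$.

\smallskip
\textbf{Row 3.} Here $G=\Sp(2a,\CC)\times\OO(b,\CC)$ embeds in $G^\CC=G\times G$ by $g\mapsto(g,\bar g)$, and $S(E^\CC)=S(E)\otimes S(\bar E)$. If $b=0$, then $G^\CC$ is connected. Otherwise write $S(E)^\g=I^+\oplus I^-$, where $\OO(b,\CC)$ acts trivially on $I^+$ and by the determinant on $I^-$. The $\GG$-invariants form $(I^+\otimes\bar I^+)\oplus(I^-\otimes\bar I^-)$, and the $\GG^\CC$-invariants form the first summand. Shifting both parities gives $E\cong\CC^{2q|p}\otimes\CC^{b|2a}$. By Lemma \ref{pseudo}, $I^-\neq0$ exactly when $2q\geq b$ or $p>2a$.

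\smallskip
\textbf{Row 7.} Here $G=\OO^*(2a)\times\Sp(b,c)$ is connected, $\GG^\CC=\mathbf{OSp}(2a|2b+2c)$, and $E^\CC=\CC^{2p+2q|2r}\otimes\CC^{2a|2b+2c}$. The two spaces of invariants differ exactly when $a\geq1$ and a pseudo-invariant exists. By Lemma \ref{pseudo}, the latter means that $p+q\geq a$ or $r>b+c$.
\end{proof}

\appendix

\section{Semisimple superalgebras}

Algebras and modules in this appendix are finite dimensional over $\K$. A superalgebra is \emph{semisimple} if all its modules are. Homomorphisms of modules satisfy $wa=(-1)^{|w||a|}aw$. We use the graded Wedderburn and density theorems in the following form (see \cite{J,R} and \cite[Chapter 3]{CW}).

\begin{theo}\label{wed}
Let $\A\subseteq\End(F)$ be a subalgebra for which $F$ is a semisimple module, and let $\A'$ be its supercommutant.
\begin{enumerate}
\item Both $\A$ and $\A'$ are semisimple, and each is the supercommutant of the other. A semisimple superalgebra is a product of simple ones.
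\item Suppose that $F$ is a sum of copies of a simple module $U$ and of $\Pi U$. Then $\D=\End_\A(U)$ is a division superalgebra. With $W=\Hom_\A(U,F)$, evaluation gives $W\otimes_\D U\cong F$, and we have $\A=\End_\D(U)$ and $\A'=\End_\D(W)$.
\end{enumerate}
\end{theo}

\begin{theo}[Wall \cite{W}]\label{wall}
There are exactly ten isomorphism classes of real division superalgebras. Three are $\R$, $\CC$ and $\HH$. Four are of the following form, with $\varepsilon$ odd:
\begin{align*}
\Cl_1(\R)&=\R\oplus\R\varepsilon,\quad\varepsilon^2=-1;&
\Cl_2(\R)&=\CC\oplus\CC\varepsilon,\quad\varepsilon^2=-1,\ \varepsilon i=-i\varepsilon;\\
\Cl_3(\R)&=\HH\oplus\HH\varepsilon,\quad\varepsilon^2=1,\ [\varepsilon,\HH]=0;&
\Cl_1(\CC)&=\CC\oplus\CC\varepsilon,\quad\varepsilon^2=1,\ \varepsilon i=i\varepsilon.
\end{align*}
The other three are the super-opposites $\Cl_{8-k}(\R)$ of $\Cl_k(\R)$, for $k=1,2,3$. The complex division superalgebras are $\CC$ and $\Cl_1(\CC)$.
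\end{theo}

The classical trace criterion also carries over.

\begin{lemme}\label{trace}
A subalgebra $\A\subseteq\End(F)$ is semisimple if and only if the ordinary trace form $\tr(xy)$ is non-degenerate on $\A$. Consequently, tensor products and complexifications of semisimple superalgebras are semisimple.
\end{lemme}

\begin{proof}
The radical of the form is a graded ideal. In a product of simple superalgebras, every nonzero graded ideal contains a nonzero idempotent, and such an idempotent has positive trace. So the radical is zero if $\A$ is semisimple.

Conversely, the elements that kill every composition factor of $F$ form a nilpotent ideal, which lies in the radical. If the radical is zero, then $\A$ has a faithful semisimple module, and Theorem \ref{wed} applies.

Non-degeneracy is preserved by complexification. It is preserved by tensor products because products of homogeneous dual bases are dual up to signs.
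\end{proof}

\begin{thebibliography}{MVW}

\bibitem[ABP]{ABP} M. Atiyah, R. Bott and V. K. Patodi, \emph{On the heat equation and the index theorem}, Invent. Math. 19 (1973), 279--330.

\bibitem[BR]{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[DKM]{DKM} N. Davidson, J. R. Kujawa and R. Muth, \emph{Howe duality of type P}, arXiv:2109.03984.

\bibitem[DLZ]{DLZ} P. Deligne, G. I. Lehrer and R. B. Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic super group}, Adv. Math. 327 (2018), 4--24; arXiv:1508.04202.

\bibitem[H1]{H79} R. Howe, \emph{$\theta$-series and invariant theory}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 275--285.

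\bibitem[H2]{H89} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989), 539--570.

\bibitem[J]{J} T. J\'ozefiak, \emph{Semisimple superalgebras}, Lecture Notes in Math. 1352, Springer, 1988, 96--113.

\bibitem[LZ]{LZ} G. I. Lehrer and R. B. Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic supergroup}, Comm. Math. Phys. 349 (2017), 661--702; arXiv:1401.7395.

\bibitem[MS]{MS} A. Merino and H. Salmasian, \emph{Classification and double commutant property for dual pairs in an orthosymplectic Lie supergroup}, arXiv:2208.09746.

\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[R]{R} M. L. Racine, \emph{Primitive superalgebras with superinvolution}, J. Algebra 206 (1998), 588--614.

\bibitem[SS]{SS} S. Samchuck-Schnarch and A. Savage, \emph{Diagrammatics for real supergroups}, arXiv:2301.01414.

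\bibitem[S1]{S1} A. Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras, I}, Michigan Math. J. 49 (2001), 113--146; arXiv:math/9810113 (whose numbering we use).

\bibitem[S2]{S2} A. Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras, II}, Michigan Math. J. 49 (2001), 147--168; arXiv:math/9904079 (whose numbering we use).

\bibitem[W]{W} C. T. C. Wall, \emph{Graded Brauer groups}, J. Reine Angew. Math. 213 (1964), 187--199.

\end{thebibliography}

\end{document}
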